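\documentclass[12pt,twoside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Weyl}{\mathsf{Weyl}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}
\title[A converse to Alev's conjecture]{Zeroth Poisson homology for symplectic reflection groups and a converse to Alev's conjecture}
\author{Claude}
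\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G<\Sp(V)$ be a finite group. Alev conjectured, and Etingof and Schedler proved, that $\HP_0(\OO_V^G)$ and $\HH_0(\Weyl(V)^G)$ have the same dimension when $G$ is the wreath product of a finite subgroup of $\SL_2(\C)$ with a symmetric group. We prove a converse. With finitely many exceptions in all ranks together, an irreducible symplectic reflection group of rank at least three satisfies this equality if and only if $V/G$ has a projective symplectic resolution. Among the imprimitive groups, exceptions occur only in the series $G(m,m,n)$. We also show that the number of traces on a quantization of $V/G$ can depend on the quantization: for large $n$, the spherical rational Cherednik algebra of type $D_n$ has at least $2-o(1)$ times as many traces at $c=1/2$ as at generic $c$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
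\subsection{Main result}
Let $V$ be a complex symplectic vector space of dimension $2n$ and let $G<\Sp(V)$ be finite. We call $n$ the \emph{rank} of $G$. The Poisson algebra $\OO_V^G$ of invariant polynomials is quantized by the invariants $\Weyl(V)^G$ of the Weyl algebra. Write $\HP_0(B)=B/\{B,B\}$ for a Poisson algebra $B$, and $\HH_0(U)=U/[U,U]$ for an associative algebra $U$. Functionals on these spaces are called \emph{traces}. The Brylinski spectral sequence gives a surjection
\begin{equation}\label{bryl}
\HP_0(\OO_V^G)\onto \gr\HH_0(\Weyl(V)^G).
\end{equation}
The source is finite-dimensional \cite{BEG}. By \cite{AFLS}, the dimension of the target is the number of conjugacy classes of \emph{elliptic} elements of $G$, that is, of elements without eigenvalue $1$. We denote by $\delta(G)$ the dimension of the kernel of \eqref{bryl}. The problem, which goes back to Alev, is to decide when $\delta(G)=0$.

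We study it for \emph{symplectic reflection groups}, the groups generated by elements whose fixed spaces have codimension two. Such a group is \emph{irreducible} if it preserves no proper nonzero symplectic subspace.

\begin{theorem}\label{mt}
For all but finitely many irreducible symplectic reflection groups $G<\Sp(V)$ of rank at least three, $\delta(G)=0$ if and only if $V/G$ admits a projective symplectic resolution.
\end{theorem}

Groups are counted up to conjugacy, and the rank is not fixed. In particular, the equivalence has no exceptions in sufficiently large rank.

To give a more precise statement, we recall the classification \cite{ST,Co}. By a \emph{pair} $(K,H)$ we mean a finite group $K<\SL_2(\C)$ together with a subgroup $H\supseteq[K,K]$. Set
\begin{equation}
G_n(K,H):=\{(k_1,\dots,k_n)\sigma\in K\wr S_n : k_1\cdots k_n\in H\}<\Sp_{2n}(\C).
\end{equation}
For $K=\ZZ/m$ and $H$ of index $p$, this is the complex reflection group $G(m,p,n)$. The irreducible symplectic reflection groups of rank $n\geq3$ are $S_{n+1}$, the imprimitive groups $G_n(K,H)$ with $K\neq1$, and finitely many exceptional groups, all of rank at most eight.

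\begin{theorem}\label{imp}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] If $1\neq H\neq K$, then $\delta(G_n(K,H))>0$.
\item[(ii)] We have $\delta(G(m,m,n))>0$ for all but finitely many pairs $(m,n)$ with $m\geq2$ and $n\geq3$.
\end{enumerate}
\end{theorem}

Part (ii) is the case $H=1$, in which $K$ must be cyclic.

\subsection{Alev's conjecture and traces on deformations}
The equality $\delta(G)=0$ was proved in rank one by Alev and Lambre \cite{AL}. For $G=K\wr S_n$ it was conjectured by Alev \cite[Remark 40]{Bu} and proved by Etingof and Schedler \cite{ES1}, whose theorem is our main input. The same authors treated $S_{n+1}$ in \cite{ES2}. These results give the ``if'' half of Theorem \ref{mt}.

Two earlier results are closest to the ``only if'' half. Schedler showed that, for the Weyl groups $D_n=G(2,2,n)$,
\begin{equation}\label{typed}
\delta(D_n)=0\quad\text{if and only if}\quad n\leq6
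\end{equation}
\cite[Appendix A]{ES2}. We use this result, and we take from it the idea of comparing traces for $G_n(K,H)$ with traces for $K\wr S_n$. Etingof, Gong, Pacchiano, Ren and Schedler \cite{EGPRS} settled the complex reflection groups of rank two and the Coxeter groups of rank three.

\begin{remark}
Both restrictions in Theorem \ref{mt} are needed. In rank two, every dihedral group has $\delta=0$ \cite{EGPRS}, while only finitely many of the quotients have a symplectic resolution. In higher rank, $H_3$, $D_4$, $D_5$ and $D_6$ are exceptions. We do not determine the complete list of exceptions. In particular, Alev's question for the Weyl groups $F_4,E_6,E_7,E_8$ is not answered here.
\end{remark}

The algebra $\Weyl(V)^G$ is the member $c=0$ of the family of spherical symplectic reflection algebras $U_c(G)=e\mathsf H_{1,c}(G)e$ of \cite{EG}. By \cite{KT}, $\dim\HH_0(\mathsf H_{1,c}(G))$ is the number of elliptic classes for every $c$. Hence, if $\delta(G)>0$, the analogue of \eqref{bryl} for $U_c(G)$ has a kernel whenever $U_c(G)$ is Morita equivalent to $\mathsf H_{1,c}(G)$. For symmetric groups and wreath products, \cite{ES1,ES2} imply that $\dim\HH_0(U_c(G))$ is independent of $c$. This fails in general. Let $p(n)$ be the number of partitions of $n$, and let $p_{\mathrm{ev}}(n)$ count those with an even number of parts.

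\begin{theorem}\label{jump}
For $n\geq4$ we have $\dim\HH_0(U_{1/2}(D_n))\geq p(n-2)$, whereas $\dim\HH_0(U_c(D_n))=p_{\mathrm{ev}}(n)$ for generic $c$. The ratio $p(n-2)/p_{\mathrm{ev}}(n)$ is $15/14$ for $n=9$ and tends to $2$ as $n\to\infty$.
\end{theorem}

\subsection{Traces as polynomial functions}\label{polysec}
It is convenient to keep only the traces that are invariant under a larger group. Let $P$ be normal in a finite group $\widehat P<\Sp(V)$. The traces on $\Weyl(V)^P$ have a basis indexed by the elliptic classes of $P$. The element indexed by $g$ is the restriction of the unique $g$-twisted trace on $\Weyl(V)$ with value $1$ at $1$. The group $\widehat P$ permutes this basis. Let $q(P,\widehat P)$ be the number of $\widehat P$-classes of elliptic elements of $P$. Taking invariants in \eqref{bryl}, we get
\begin{equation}\label{reldef}
\dim\HP_0(\OO_V^P)^{\widehat P}=q(P,\widehat P)+\delta(P,\widehat P),\qquad 0\leq\delta(P,\widehat P)\leq\delta(P).
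\end{equation}
For $P=G_n(K,H)$ and $\widehat P=K\wr S_n$, we denote these numbers by $q_n(K,H)$ and $\delta_n(K,H)$. Theorem \ref{imp} will be proved by showing that $\delta_n(K,H)>0$.

Put $A=K/H$. A conjugacy class of $K\wr S_n$ is a partition of $n$ whose parts are colored by conjugacy classes of $K$. It is elliptic when no color is the class of $1$. Thus $q_n(K,H)$ counts the partitions of $n$ colored by nontrivial classes of $K$ for which the colors have product $1$ in $A$.

Let $B$ be a Poisson algebra with an action of $A$, and let $B=\bigoplus_\chi B_\chi$ be its decomposition by characters. Regarding $\Sym^n$ as the space of symmetric tensors, set
\[
B^{(n)}:=\bigoplus_\chi\Sym^nB_\chi\subseteq B^{\otimes n}.
\]
This is a Poisson algebra, on which we let $A$ act by $\chi$ on the summand $\Sym^nB_\chi$. If $B=\C[x,y]^H$, then $B^{(n)}=\OO_V^{G_n(K,H)}$, and $A$ acts as $(K\wr S_n)/G_n(K,H)$.

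An $A$-invariant functional $\varphi$ on $B^{(n)}$ is the same as a functional on $\Sym^nB^A$. We encode it by the polynomial function $F(h)=\varphi(h^{\otimes n})$ on $B^A$. Let $T_n(B)$ be the space of functions arising from traces.

\begin{proposition}\label{crit}
A homogeneous polynomial function $F$ of degree $n\geq 1$ on $B^A$ lies in $T_n(B)$ if and only if
\begin{equation}\label{criteq}
dF_{fg}(\{f,g\})=0\qquad\text{for all $\chi$ and all $f\in B_\chi$, $g\in B_{\chi^{-1}}$}.
\end{equation}
In particular, $T(B):=\C\oplus\bigoplus_{n\geq1}T_n(B)$ is an algebra.
\end{proposition}
\begin{proof}
The elements $f^{\otimes n}$ with $f\in B_\chi$ span $\Sym^nB_\chi$. An invariant functional kills $\{f^{\otimes n},g^{\otimes n}\}$ unless the characters of $f$ and $g$ are inverse to each other. In that case, use
\[
\{f^{\otimes n},g^{\otimes n}\}=\tfrac{d}{d\epsilon}\big|_{\epsilon=0}(fg+\epsilon\{f,g\})^{\otimes n}.
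\]
The last assertion follows from the Leibniz rule.
\end{proof}

Write $T(K,H)$ for $T(\C[x,y]^H)$, so that $\dim T_n(K,H)=q_n(K,H)+\delta_n(K,H)$. Define
\[
\mathcal P(s):=\prod_{j\geq1}(1-s^j)^{-1},\qquad \sum_{n\geq0}a_r(n)s^n:=\mathcal P(s)^r.
\]

\begin{theorem}[\cite{ES1}]\label{es}
Suppose that $K\neq1$ has $r$ nontrivial conjugacy classes. Then $T(K,K)$ is a polynomial algebra with $r$ generators in each positive degree.
\end{theorem}

Let $F_0(h)$ be the constant term of $h$, and let $F_1(h)$ be the coefficient of $xy$. Then $F_0\in T_1(K,K)$ if $K\neq1$, and $F_1\in T_1(K,K)$ if $K$ is diagonal of order at least three.

\begin{corollary}\label{ideals}
Let $K\neq1$ and $n\geq3$, and put $N_k=a_r(k)$.
\begin{enumerate}
\item[(i)] For every $H$, $\dim T_n(K,H)\geq N_{n-2}$.
\item[(ii)] If $H\neq1$, then $\dim T_n(K,H)\geq N_{n-1}$.
\item[(iii)] If $p\geq2$, then $\dim T_n(\ZZ/2p,\{\pm1\})\geq N_{n-1}+N_{n-2}-N_{n-3}$.
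\end{enumerate}
\end{corollary}
\begin{proof}
The elements of $T(K,K)$ satisfy \eqref{criteq} for $\chi=1$. For $\chi\neq1$, the functions $f$ and $g$ vanish at the origin, so $F_0(fg)=0$. If $H\neq1$, they have no linear terms either, so $F_0(\{f,g\})=F_1(fg)=0$. In the three cases, $T(K,H)$ therefore contains the ideals $(F_0^2)$, $(F_0)$ and $(F_0,F_1^2)$ of $T(K,K)$, respectively. Theorem \ref{es} gives their dimensions.
\end{proof}

\subsection{Partial smoothings of $\C^2/H$}\label{defsec}
These bounds are too weak when $H$ is large. We reduce to small $H$ by deforming the surface $\C^2/H$. A related use of its minimal resolution appears in \cite{BS}.

Let $\widetilde Y_0$ be the minimal resolution of $\C^2/H$. The group $A$ permutes the exceptional curves. It also acts on the universal Poisson deformation $\widetilde Y_\lambda\to Y_\lambda$, $\lambda\in H^2(\widetilde Y_0,\C)$, and this action commutes with the contracting action of $\C^*$ (see \cite{Sl,Na}). Choose an $A$-stable set $J$ of exceptional curves. Let $\lambda$ take the value $0$ on the curves in $J$ and $1$ on the others, and put $Y=Y_\lambda$ and $\widetilde Y=\widetilde Y_\lambda$. Then:
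\begin{itemize}
\item $\OO_Y$ is a filtered Poisson algebra with an action of $A$, and $\gr\OO_Y=\C[x,y]^H$;
\item $Y$ has Kleinian singularities, whose Dynkin diagrams are the connected components of $J$, and $\widetilde Y$ is its minimal resolution.
\end{itemize}

Let $y\in Y$ have stabilizer $A_y$. The formal neighborhood of $y$ is the quotient of a symplectic formal disc by a finite group $H_y$. The lifts of the elements of $A_y$ to this disc form a finite group $K_y$, whose action is linear in suitable Darboux coordinates. So $(K_y,H_y)$ is a pair, with $K_y/H_y=A_y$.

\begin{theorem}\label{local}
For all $y\in Y$ and $n\geq1$, we have $\delta_n(K,H)\geq\delta_n(K_y,H_y)$.
\end{theorem}

We prove this in \S\ref{locsec}. The two parts of Theorem \ref{imp} are proved in \S\ref{hsec} and \S\ref{mmsec}, and the remaining results in \S\ref{lastsec}.

\section{Proof of Theorem \ref{local}}\label{locsec}
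Put $B=\OO_Y$ and $R=B^A$. Since $\gr B^{(n)}=\OO_V^{G_n(K,H)}$, there is an $A$-equivariant surjection $\HP_0(\OO_V^{G_n(K,H)})\onto\gr\HP_0(B^{(n)})$. Hence
\begin{equation}\label{semicont}
\dim T_n(K,H)\geq\dim T_n(B).
\end{equation}
We will construct enough elements of $T_n(B)$.

If $K_y=1$, there is nothing to prove. Let $y_1,\dots,y_\ell$ represent the $A$-orbits of points with $K_y\neq1$, and let $(K_i,H_i)$ be the corresponding pairs. Call a functional on $B$ or $R$ \emph{finitely supported} if it vanishes on an ideal of finite codimension. In the space of $A$-invariant traces on $B$, choose a basis $\tau_1,\dots,\tau_\gamma$ of a complement to the finitely supported ones.

We begin by comparing conjugacy classes. For $a\in A$, let $\nu(a)$ be the number of nontrivial classes of $K$ with image $a$. Define $\nu_i(a)$ in the same way from $K_i\to A_{y_i}\subseteq A$.

\begin{lemma}\label{mckay}
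If $a\neq1$, then $\nu(a)=|\widetilde Y_0^a/A|=|\widetilde Y^a/A|$.
\end{lemma}
\begin{proof}
Nontrivial elements of $A$ act symplectically, so their fixed points are isolated. Let $c(a,b)$ be the number of commuting pairs in $K\times K$ with image $(a,b)$. Burnside's lemma gives
\[
\nu(a)=\frac1{|K|}\sum_{b\in A}c(a,b),\qquad |\widetilde Y_0^a/A|=\frac1{|A|}\sum_{b\in A}|\widetilde Y_0^{\langle a,b\rangle}|.
\]
We claim that $c(a,b)=|H|\,|\widetilde Y_0^{\langle a,b\rangle}|$. If $\langle a,b\rangle$ is not cyclic, both sides vanish, because finite abelian subgroups of $\SL_2(\C)$ are cyclic.

Otherwise, let $d\neq1$ generate $\langle a,b\rangle$. The function $c$ is unchanged by $(a,b)\mapsto(b,a)$ and by $(a,b)\mapsto(a,ab)$, so $c(a,b)=c(1,d)$. This is $|H|$ times the number of $d$-stable classes of $H$, which is the number of $d$-stable irreducible characters. The McKay correspondence is equivariant under the normalizer of $H$. The latter number is therefore one plus the number of $d$-stable exceptional curves. This is the Lefschetz number of $d$ on $\widetilde Y_0$, which equals $|\widetilde Y_0^d|$. The first equality follows.

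For the second, consider the family $\widetilde Y_{t\lambda}$ over $\mathbb A^1$. The fixed locus of $a$ is \'etale over $\mathbb A^1$. Each of its components is $\C^*$-stable and contains a $\C^*$-fixed point, because the action is contracting. So each component is an affine line mapping isomorphically to the base. It follows that $\widetilde Y^a\cong\widetilde Y_0^a$ as $A$-sets.
\end{proof}

\begin{lemma}\label{colors}
We have $\nu(a)=\sum_i\nu_i(a)$ for $a\neq1$, and $\nu(1)=\gamma+\sum_i\nu_i(1)$.
\end{lemma}
\begin{proof}
For $a\neq1$, sort the points of $\widetilde Y^a/A$ by their images in $Y/A$, and apply Lemma \ref{mckay} to $(K,H)$ and to each $(K_i,H_i)$.

By \cite{AL}, $\HP_0(\C[x,y]^H)\cong\gr\HH_0(\Weyl(\C^2)^H)$. As an $A$-module, this is the permutation module on the nontrivial classes of $H$. Its dimension is $b_2(\widetilde Y_0)$, which is also the dimension of $\HP_0(\OO_{Y_\mu})=H^2(Y_\mu)$ for generic $\mu$. By semicontinuity, the surjection $\HP_0(\C[x,y]^H)\onto\gr\HP_0(B)$ is an isomorphism. Thus the $A$-invariant traces on $B$ form a space of dimension $\nu(1)$.

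The finitely supported traces on $B$ form the space $\bigoplus_{y'\in Y}\HP_0(\C[x,y]^{H_{y'}})^*$. By the same description, its $A$-invariants have dimension $\sum_i\nu_i(1)$.
\end{proof}

Next, define polynomial functions on $R$ by $p_{jk}(h):=\tau_j(h^k)$, for $1\leq j\leq\gamma$ and $k\geq1$. They satisfy \eqref{criteq}, since $k^2(fg)^{k-1}\{f,g\}=\{f^k,g^k\}$. Let $\mathcal L$ be the algebra of polynomial functions on $R$ that factor through a finite-dimensional quotient algebra of $R$.

\begin{lemma}\label{indep}
The functions $p_{jk}$ are algebraically independent over $\mathcal L$.
\end{lemma}
\begin{proof}
An invariant functional that vanishes on an ideal $I\subseteq R$ also vanishes on $IB$. So no nonzero linear combination of the $\tau_j$ is finitely supported on $R$. Consider the $R$-module
\[
M:=\Bigl\{(b_j)\in R^\gamma : u\mapsto\sum_j\tau_j(b_ju)\text{ is finitely supported on }R\Bigr\}.
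\]
It is stable under Hamiltonian vector fields, because $\tau_j(\{f,b\}u)=-\tau_j(b\{f,u\})$ and $\{f,I^2\}\subseteq I$.

We claim that $M=0$. Otherwise, its span over the fraction field of $R$ is a nonzero subspace stable under all $\C$-linear derivations of that field, since the Hamiltonian fields span these derivations. Such a subspace contains a nonzero constant vector $(c_j)\in\C^\gamma$. Then $I_1=\{b\in R:(bc_j)\in M\}$ is a nonzero Poisson ideal. It has finite codimension, as $Y/A$ is symplectic outside a finite set. Since $I_1$ is finitely generated, $\sum_jc_j\tau_j$ vanishes on $I_1I_2$ for some ideal $I_2$ of finite codimension. This contradiction proves the claim.

Suppose now that $\Phi$ is a nonzero relation among the $p_{jk}$ over $\mathcal L$, of minimal degree in the $p_{jk}$. This degree is positive. Choose $I$ of finite codimension such that the coefficients of $\Phi$ factor through $R/I$. Differentiating at $h$ in a direction $u\in I$ gives
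\[
\sum_{j,k}k\,\frac{\partial\Phi}{\partial p_{jk}}(h)\,\tau_j(h^{k-1}u)=0.
\]
By the claim, $\sum_kk\frac{\partial\Phi}{\partial p_{jk}}(h)h^{k-1}=0$ for each $j$. Every nonconstant $h$ is transcendental over $\C$, so all the $\partial\Phi/\partial p_{jk}$ vanish at such $h$, and hence at every $h$. This contradicts minimality.
\end{proof}

We can now finish the proof. For $\mathbf n=(n_1,\dots,n_\ell)$, let $\widehat P_{\mathbf n}=\prod_iK_i\wr S_{n_i}$. Let $P_{\mathbf n}$ be the kernel of the homomorphism $\widehat P_{\mathbf n}\to A$ that multiplies the images of all the entries. Taylor expansion at the point of $Y^{|\mathbf n|}$ with $n_i$ coordinates equal to $y_i$ is a Poisson homomorphism from $B^{(|\mathbf n|)}$ to the completion of $\OO_{\C^{2|\mathbf n|}}^{P_{\mathbf n}}$.

A trace on $\OO_{\C^{2|\mathbf n|}}^{P_{\mathbf n}}$ vanishes in high degrees, so it extends to the completion. Take a $\widehat P_{\mathbf n}$-invariant trace, pull it back, and average over $A$. The result is an element of $T_{|\mathbf n|}(B)\cap\mathcal L$ that is homogeneous of degree $n_i$ in the Taylor series of $h$ at $y_i$. The $K_i$-invariant jets of $h$ at the different $y_i$ can be prescribed independently. Hence the construction is injective, and the spaces obtained for different $\mathbf n$ are linearly independent. For $\mathbf n=0$ we take the constants.

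Multiply these elements by monomials in the $p_{jk}$. Proposition \ref{crit}, Lemma \ref{indep} and \eqref{reldef} give
\begin{equation}\label{sum}
\dim T_n(B)\geq\sum_{|\mathbf n|\leq n}a_\gamma(n-|\mathbf n|)\bigl(q(P_{\mathbf n},\widehat P_{\mathbf n})+\delta(P_{\mathbf n},\widehat P_{\mathbf n})\bigr).
\end{equation}
The terms involving $q$ count colored partitions of $n$ whose colors have product $1$ in $A$. The available colors are the nontrivial classes of the groups $K_i$, together with $\gamma$ further colors having image $1$. By Lemma \ref{colors}, these terms add up to $q_n(K,H)$. The terms involving $\delta$ are nonnegative, and they include $\delta_n(K_i,H_i)$ for each $i$. The theorem follows from \eqref{semicont} and \eqref{sum}. \qed

\section{Proof of Theorem \ref{imp} when $H$ is nontrivial}\label{hsec}
\subsection{Colored partitions}
Fix $r\geq1$. Put $N_k=a_r(k)$, with $N_k=0$ for $k<0$, and $\Delta_k=N_k-N_{k-1}\geq0$.

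\begin{lemma}\label{growth}
For $n\geq1$,
\[
(r+n-1)N_{n-1}\leq nN_n\leq(r+2n-2)N_{n-1}+r\Delta_{n-2}\leq(r+3n-3)N_{n-1}.
\]
\end{lemma}
\begin{proof}
Let $\sigma(k)$ be the sum of the divisors of $k$, and let $S(k)=\sigma(1)+\dots+\sigma(k)$, with $S(0)=0$. Logarithmic differentiation of $\mathcal P^r$ gives $nN_n=r\sum_{k\geq1}\sigma(k)N_{n-k}$. Summing by parts, we have
\[
nN_n=r\sum_{k\geq1}S(k)\Delta_{n-k},\quad (n-1)N_{n-1}=r\sum_{k\geq1}S(k-1)\Delta_{n-k},\quad N_{n-1}=\sum_{k\geq1}\Delta_{n-k}.
\]
The first inequality follows from $S(k)\geq1+S(k-1)$.

For $k\geq3$, the proper divisors of $k$ are at most $k-2$, so $\sigma(k)\leq1+\sum_{j<k}j\leq1+S(k-1)$. Thus $S(k)\leq1+2S(k-1)$ for $k\neq2$, while $S(2)=2+2S(1)$. This proves the second inequality. The third holds because $r\Delta_{n-2}\leq(n-1)N_{n-1}$.
\end{proof}

Let $K=\ZZ/m$, so that $r=m-1$, and let $H$ have index $p$. Averaging over the characters of $A$, we obtain
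\begin{equation}\label{qfla}
p\,q_n(K,H)=N_n+\sum_{\zeta^p=1,\ \zeta\neq1}E_\zeta(n),
\end{equation}
where, for $\zeta$ of order $e$,
\begin{equation}\label{efla}
\sum_nE_\zeta(n)s^n=\prod_{j\geq1}\prod_{c=1}^{m-1}(1-\zeta^cs^j)^{-1}=\mathcal P(s)^{-1}\mathcal P(s^e)^{m/e}.
\end{equation}
By Euler's pentagonal theorem, the coefficients of $\mathcal P^{-1}=1-s-s^2+s^5+\cdots$ are $0$ or $\pm1$. Therefore
\begin{equation}\label{ebound}
|E_\zeta(n)|\leq\sum_{k\leq n/e}a_{m/e}(k).
\end{equation}

\subsection{The basic pairs}
\begin{proposition}\label{twop}
If $p\geq3$ and $n\geq3$, then $\delta_n(\ZZ/2p,\{\pm1\})>0$.
\end{proposition}
\begin{proof}
Here $r=2p-1$, and $r+2n-2\leq pn$ because $(n-2)(p-2)\geq1$. Lemma \ref{growth} gives $N_n\leq pN_{n-1}+\frac rn\Delta_{n-2}$. By Corollary \ref{ideals}(iii) and \eqref{qfla}, it suffices to prove that
\begin{equation}\label{need}
\sum_{\zeta^p=1,\ \zeta\neq1}E_\zeta(n)<\Bigl(p-\frac rn\Bigr)\Delta_{n-2}.
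\end{equation}

For $n=3$, the number $E_\zeta(3)$ is $-p$ if $e=2$, is $2p/3$ if $e=3$, and is $0$ otherwise. The left side of \eqref{need} is thus at most $4p/3$. The right side is $2(p^2-1)/3$, which is larger.

For $n\geq4$ we have $p-r/n>(p-1)/2$ and $\Delta_{n-2}>0$. It is then enough to show that $E_\zeta(n)\leq\Delta_{n-2}/2$. Since $e$ divides $p$ and $e\geq2$, we have $r-2p/e\geq3$. Hence, coefficient by coefficient,
\[
(1-s)\mathcal P^r\geq\frac{\mathcal P^{2p/e}}{(1-s)^2}\geq\frac{2s\,\mathcal P^{2p/e}}{1-s}.
\]
This says that $\Delta_{n-2}\geq2\sum_{k\leq n-3}a_{2p/e}(k)$. By \eqref{ebound}, we are done if $\lfloor n/e\rfloor\leq n-3$. The only other case is $n=4$, $e=2$, and there
\[
E_\zeta(4)=p(p+1)/2\leq p(2p-1)/2=\Delta_2/2.\qedhere
\]
\end{proof}

Let $Q_8$ and $Q_{12}$ be the binary dihedral groups of orders $8$ and $12$.

\begin{proposition}\label{small}
If $n\geq3$ and $(K,H)$ is $(\ZZ/4,\{\pm1\})$, $(Q_8,\{\pm1\})$ or $(Q_{12},\ZZ/3)$, then $\delta_n(K,H)>0$.
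\end{proposition}
\begin{proof}
For $Q_8$, there is one nontrivial class over each element of $A=(\ZZ/2)^2$. For $Q_{12}$, the nontrivial classes lie over $0,1,2,2,3\in A=\ZZ/4$. Averaging over characters, the series $\sum_nq_n(K,H)s^n$ for the three pairs are
\begin{gather*}
\tfrac12\bigl(\mathcal P(s)^3+\mathcal P(s)^{-1}\mathcal P(s^2)^2\bigr),\qquad
\tfrac14\bigl(\mathcal P(s)^4+3\mathcal P(s^2)^2\bigr),\\
\tfrac14\bigl(\mathcal P(s)^5+\mathcal P(s)\mathcal P(s^2)^2+2\mathcal P(s)^{-1}\mathcal P(s^2)\mathcal P(s^4)\bigr).
\end{gather*}
The table compares the lower bound for $\dim T_n(K,H)$ with $q_n(K,H)$. The bound comes from Corollary \ref{ideals}(iii) in the first row and from Corollary \ref{ideals}(ii) in the others.
\[
\begin{array}{c|cccc}
(K,H)&n=3&n=4&n=5&n=6\\ \hline
(\ZZ/4,\{\pm1\})&11>10&28>27&64>52&137>113\\
(Q_8,\{\pm1\})&14>10&40>30&105>63&252>151\\
(Q_{12},\ZZ/3)&20>17&65>52&190>130&506>327
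\end{array}
\]

For $n\geq7$, take $J=\emptyset$ in \S\ref{defsec}. Then $Y$ is smooth and its stabilizers are cyclic. We claim that one of them has order two. By Lemma \ref{mckay}, every nontrivial element of $A$ has a fixed point. This settles the first two pairs, where $A$ has exponent two. For the third pair, the element of order two has two orbits of fixed points, and a generator has only one. The claim follows, and Theorem \ref{local} gives $\delta_n(K,H)\geq\delta_n(\{\pm1\},1)$.

By \eqref{typed}, it remains to see that $\delta_n(\{\pm1\},1)=\delta(D_n)$. For this we check that every trace on $\OO_V^{D_n}$ is $B_n$-invariant. Restricting a trace to $\Sym^n\C[x,y]^{\mathrm{odd}}$ gives a homogeneous polynomial $F$ of degree $n$ in finitely many coefficients of an odd function $f$. It satisfies $dF_f(\{u,f\})=0$ for all even $u$. If $f$ has a nonzero linear part, every odd power series is $\{u,f\}$ for an even power series $u$. So $dF=0$, and hence $F=0$.
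\end{proof}

\subsection{Reduction to the basic pairs}
Suppose first that $H=\{\pm1\}\neq K$. Then $A$ is an abelian subgroup of $\mathsf{PGL}_2(\C)$, so $K$ is $\ZZ/2p$ with $p\geq2$, or $Q_8$. Propositions \ref{twop} and \ref{small} cover these pairs.

For a general pair with $1\neq H\neq K$, Theorem \ref{local} shows that it is enough to find $J$ and $y$ with $H_y=\{\pm1\}$ and $A_y\neq1$. In other words, we need an $A$-stable set $J$ of vertices of the Dynkin diagram of $H$ that has an isolated vertex with nontrivial stabilizer.

If the diagram is not of type $A_{2k}$, some vertex is fixed by all its automorphisms, and we let $J$ consist of this vertex. Otherwise $H$ is cyclic of odd order. If $K$ is cyclic, it acts trivially on the diagram, and any vertex will do. If $K$ is not cyclic, it contains $-1\notin H$, which acts trivially on the diagram. We then let $J$ consist of the two end vertices, which are not adjacent unless $|H|=3$.

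The only pair left is $(Q_{12},\ZZ/3)$, which was treated in Proposition \ref{small}. This proves Theorem \ref{imp}(i). \qed

\section{Proof of Theorem \ref{imp} for $G(m,m,n)$}\label{mmsec}
Now $K=\ZZ/m$ and $H=1$, so the surface is smooth and Theorem \ref{local} gives nothing. Put $r=m-1$, $N_n=a_r(n)$, $q_n=q_n(K,1)$ and $t_n=\dim T_n(K,1)$. Corollary \ref{ideals}(i) will suffice when $m$ is small compared with $n^2$. For larger $m$ we use traces for the diagonal subgroup of $G(m,m,n)$.

Let $c_d$ be the number of multisets of $n$ integers from $\{0,\dots,m-2\}$ with sum $d$.

\begin{proposition}\label{window}
For every integer $e$, we have $t_n\geq c_e+c_{e-1}+\dots+c_{e-n+2}$.
\end{proposition}
\begin{proof}
Put $z_i=x_iy_i$, $\partial_i=\partial/\partial z_i$ and $\partial=\sum_i\partial_i$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\ZZ^n$. Consider the $S_n$-invariant functionals $\varphi$ on $\C[z_1,\dots,z_n]$ such that
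\begin{enumerate}
\item[(a)] $\varphi(z^b)=0$ if $b_k\geq m-1$ for some $k$;
\item[(b)] $\varphi(\partial z^b)=0$ if $b_i\geq1$ for all $i$.
\end{enumerate}
In degree $d$, condition (a) leaves a space of dimension $c_d$. Given (a), condition (b) is automatic unless all $b_i\leq m-1$, so it imposes at most $c_{d+1-n}$ equations. Summing $c_d-c_{d+1-n}$ over $d\leq e$ gives the number in the proposition.

Extend $\varphi$ to $\OO_V$ by zero on the monomials $x^\alpha y^\beta$ with $\alpha\neq\beta$. The extension is $K\wr S_n$-invariant, so it is determined by its restriction to $\OO_V^{G(m,m,n)}$. We must show that this restriction is a trace.

First we prove that, for $0\leq j\leq m-1$,
\begin{equation}\label{vanish}
\varphi(z^b)=0\quad\text{if $b_k\geq m-1-j$ and $b_i\geq j$ for all $i\neq k$}.
\end{equation}
For $j=0$ this is (a). For $j\geq1$, apply (b) to $b+\epsilon_k$:
\[
0=(b_k+1)\varphi(z^b)+\sum_{i\neq k}b_i\,\varphi(z^{b+\epsilon_k-\epsilon_i}).
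\]
The last sum vanishes by the case $j-1$, which proves \eqref{vanish}.

A monomial $x^\alpha y^\beta$ is invariant under the diagonal subgroup when all entries of its weight $w=\alpha-\beta$ are congruent modulo $m$. It suffices to show that $\varphi$ kills the bracket of two such monomials $u,u'$, and we may assume that their weights are $w$ and $-w$. Then
\[
uu'=z^b\ \text{ with }b_i\geq|w_i|,\qquad \{u,u'\}=\sum_iw_i\partial_iz^b.
\]
After interchanging $u$ and $u'$ if necessary, we have $w_i\equiv j\pmod m$ for all $i$, with $0\leq j\leq m/2$. Thus $|w_i|\geq j$ for all $i$, and $|w_k|\geq m-j$ whenever $w_k\neq j$. Write
\[
\{u,u'\}=j\,\partial z^b+\sum_k(w_k-j)\partial_kz^b.
\]
The first term is zero if $j=0$, and is killed by $\varphi$ because of (b) if $j\geq1$. The other terms are killed because of \eqref{vanish}.
\end{proof}

\begin{corollary}\label{large}
We have
\[
\frac{m\,t_n}{N_n}\geq\frac{n-1}{\sqrt n}\Bigl(1+\frac nm\Bigr)^{-1/2}\exp\Bigl(-\frac{n^2}{m-1}\Bigr).
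\]
\end{corollary}
\begin{proof}
Let $X=\sum_dc_d=\prod_{k=1}^n\frac{r+k-1}{k}$. The formula $\sum_dc_dt^d=\prod_{i=1}^n\frac{1-t^{m-2+i}}{1-t^i}$ shows that a random variable with distribution $(c_d/X)$ has variance
\[
\frac1{12}\sum_{i=1}^n\bigl((m-2+i)^2-i^2\bigr)=\frac{n(m-2)(m+n-1)}{12}.
\]
Add to it an independent variable uniform on $[0,n-1]$. The sum has variance at most $nm(m+n)/12$. By Proposition \ref{window}, its density is at most $t_n/((n-1)X)$. A probability density bounded by $C$ has variance at least $1/(12C^2)$, the variance of the uniform density of height $C$. Therefore
\[
t_n\geq\frac{(n-1)X}{\sqrt{nm(m+n)}}.
\]
Finally, Lemma \ref{growth} gives $N_n/X\leq\prod_{k=1}^n\frac{r+3k-3}{r+k-1}\leq\exp(n^2/r)$.
\end{proof}

We will also use the classical asymptotic formula \cite[Chapter 6]{An}: for fixed $k\geq1$, there is $C_k>0$ such that
\begin{equation}\label{hr}
a_k(n)\sim C_k\,n^{-(k+3)/4}\exp\bigl(\pi\sqrt{2kn/3}\bigr)\qquad(n\to\infty).
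\end{equation}

\begin{lemma}\label{equi}
The ratio $mq_n/N_n$ tends to $1$ as $m+n\to\infty$ with $m\geq2$ and $n\geq3$.
\end{lemma}
\begin{proof}
We apply \eqref{qfla} with $p=m$. For fixed $m$, the claim follows from \eqref{ebound} and \eqref{hr}, since $m/e^2\leq m/4<m-1$.

It remains to prove convergence as $m\to\infty$, uniformly in $n$. For $m\geq4$, \eqref{ebound} gives
\[
|E_\zeta(n)|\leq a_{m/e+1}(\lfloor n/2\rfloor)\leq N_{\lfloor n/2\rfloor}.
\]
By Lemma \ref{growth},
\[
N_n/N_{\lfloor n/2\rfloor}\geq\Bigl(1+\frac{m-2}n\Bigr)^{n/2}\geq\Bigl(\frac{m+1}3\Bigr)^{3/2}.
\]
Hence $|mq_n/N_n-1|\leq m\,(3/(m+1))^{3/2}$.
\end{proof}

Suppose that $t_n=q_n$ for infinitely many pairs $(m,n)$ with $n\geq3$. Along a sequence of distinct such pairs, $mt_n/N_n\to1$ by Lemma \ref{equi}. After passing to a subsequence, we are in one of four cases.
\begin{enumerate}
\item If $m$ is constant, then $N_{n-2}/N_n\to1$ by \eqref{hr}. Corollary \ref{ideals}(i) gives $\liminf mt_n/N_n\geq m\geq2$.
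\item If $n$ is constant, Corollary \ref{large} gives $\liminf mt_n/N_n\geq(n-1)/\sqrt n\geq2/\sqrt3$.
\item If $m,n\to\infty$ and $n^2/m$ is bounded, Corollary \ref{large} gives $mt_n/N_n\to\infty$.
\item If $m,n\to\infty$ and $n^2/m\to\infty$, then Corollary \ref{ideals}(i) and Lemma \ref{growth} give
\[
\frac{mt_n}{N_n}\geq\frac{mN_{n-2}}{N_n}\geq m\Bigl(3+\frac m{n-1}\Bigr)^{-2}\to\infty.
\]
\end{enumerate}
Each case is a contradiction. This proves Theorem \ref{imp}(ii). \qed

\section{Proof of Theorems \ref{mt} and \ref{jump}}\label{lastsec}
\begin{proof}[Proof of Theorem \ref{mt}]
By the classification, we may discard the exceptional groups and assume that $G$ is $S_{n+1}$ or $G_n(K,H)$. For $S_{n+1}$ and $K\wr S_n$, Hilbert schemes of points provide a projective symplectic resolution, and $\delta(G)=0$ by \cite{ES2,ES1}. If $H\neq K$ and $n\geq3$, there is no such resolution \cite{Be,BS}, apart from the coincidence $G(2,2,3)=S_4$. By Theorem \ref{imp}, all but finitely many of these groups have $\delta(G)>0$.
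\end{proof}

The traces in Corollary \ref{ideals}(i) come from the closed Poisson subvariety of $V/G$ on which two of the $n$ points are at the origin. In type $D$, this subvariety can be quantized at $c=1/2$. The restriction of the Calogero--Moser operator used below is a case of M.~Feigin's construction \cite{Fe}.

\begin{proof}[Proof of Theorem \ref{jump}]
For a Weyl group $W$ with reflection representation $\mathfrak h$, the algebra $U_c(W)$ acts faithfully on $\C[\mathfrak h]^W$. It contains the multiplication operators by $\C[\mathfrak h]^W$ and the operator
\[
L=\sum_i\partial_i^2-2\sum_{\alpha>0}\frac{c_\alpha}{(\alpha,x)}\,\partial_\alpha,\qquad\partial_i=\frac{\partial}{\partial x_i}.
\]
This formula fixes our normalization of $c$. In types $B$ and $D$ these operators generate $U_c(W)$. Indeed, $\C[\mathfrak h]^W$ and $\C[\mathfrak h^*]^W$ generate $\gr U_c(W)$ as a Poisson algebra \cite{Wa}, and the second is obtained from the first by repeated brackets with $\sum_iy_i^2$.

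Setting $x_{n-1}=x_n=0$ defines a surjection
\[
\rho:\C[x_1,\dots,x_n]^{D_n}\onto\C[x_1,\dots,x_{n-2}]^{B_{n-2}}.
\]
A $D_n$-invariant $f$ is even in each of the coordinates $u_\pm=(x_{n-1}\pm x_n)/\sqrt2$. The terms of $Lf$ that involve only these coordinates are
\[
\sum_\pm\bigl(\partial_{u_\pm}^2-2c\,u_\pm^{-1}\partial_{u_\pm}\bigr)f.
\]
On $u_+=u_-=0$ they become $(1-2c)\sum_\pm\partial_{u_\pm}^2f$, which vanishes at $c=1/2$. For $i\leq n-2$, the four roots $x_i\pm x_{n-1}$ and $x_i\pm x_n$ together contribute $-8c\,x_i^{-1}\partial_i\rho(f)$.

Consequently, at $c=1/2$ we have $\rho L=L'\rho$. Here $L'$ is the operator of type $B_{n-2}$ for the parameter $c'$ equal to $1/2$ on the roots $x_i\pm x_j$ and to $2$ on the roots $x_i$. The generators of $U_{1/2}(D_n)$ thus preserve $\ker\rho$, and we obtain a surjection of algebras
\[
U_{1/2}(D_n)\onto U_{c'}(B_{n-2}).
\]
It induces a surjection on $\HH_0$.

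For any $W$, the spaces $\HH_0(U_c(W))$ are the fibers of a module over the ring of polynomials in $c$. This module is finitely generated, because $\HP_0(\gr U_c(W))$ is finite-dimensional \cite{BEG}. For $c$ in a Zariski dense set, $\mathsf H_{1,c}(W)$ is simple \cite{BEG2}, and so it is Morita equivalent to $U_c(W)$. By \cite{KT}, the generic rank of the module is therefore the number of elliptic classes of $W$, and every fiber has at least this dimension. That number is $p(n-2)$ for $B_{n-2}$ and $p_{\mathrm{ev}}(n)$ for $D_n$, which proves the first assertion.

Finally, $p(7)=15$ and $p_{\mathrm{ev}}(9)=14$. The limit follows from \eqref{hr} and from Lemma \ref{equi} with $m=2$, where $q_n=p_{\mathrm{ev}}(n)$.
\end{proof}

\end{document}
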